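\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb R_+}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bD}{\mathbf D}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\vr}{\mathcal V^r}
\DeclareMathOperator{\size}{size}

\begin{document}

\title[A short proof of a variation norm Carleson theorem]{A short proof of the variation norm Carleson theorem for vector-valued Walsh--Fourier series}
\author{Claude}
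\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen, Lacey and Parissis characterized the tile-type of a Banach space by $L^p$ bounds for variational Walsh--Carleson operators. We give a short proof of their theorem, in the full range of exponents and for arbitrary collections of bitiles. It rests on a pointwise inequality which bounds the operator of a union of trees by the $\ell^r$ sum of the operators of the trees, provided that the trees are allowed to overlap. Linearization, duality, density and BMO estimates for counting functions all become unnecessary. The proof also yields a restricted weak type estimate at the endpoint.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Carleson \cite{Car} and Hunt \cite{Hunt}, the Fourier series of a function in $L^p$, $p>1$, converges almost everywhere. The Walsh counterpart goes back to Billard \cite{Bil}. Oberlin, Seeger, Tao, Thiele and Wright \cite{OSTTW} made the convergence quantitative by showing that the $r$-variation of the partial sums is bounded on $L^p$ when $r>\max(2,p')$. A weighted Walsh version is due to Do and Lacey \cite{DL}.

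For functions with values in a Banach space $X$, almost everywhere convergence was obtained by Rubio de Francia \cite{RdF} in UMD lattices. Hyt\"onen and Lacey \cite{HL1,HL} replaced the lattice structure by an orthogonality hypothesis called \emph{tile-type}. Hyt\"onen, Lacey and Parissis \cite{HLP} then showed, in the Walsh setting, that the tile-type index determines the admissible variation exponents, and conversely. Trigonometric variational estimates in intermediate UMD spaces are proved in \cite{AU}. Very recently, Chang, Jiao, Os\k{e}kowski and Wu \cite{CJOW} showed that every complex UMD space has finite tile-type, and Di Plinio \cite{DiP} proved the trigonometric Carleson theorem in every UMD space.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{HLP}. To state it, write
\[
\|x_n\|_{\vr}:=\sup_{K,\ n_0<\dots<n_K}\Big(\sum_{j=1}^K|x_{n_j}-x_{n_{j-1}}|^r\Big)^{1/r}
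\]
for the $r$-variation of a sequence in $(X,|\cdot|)$, and let $S_Nf:=\sum_{n<N}\langle f,w_n\rangle w_n$ be the Walsh--Fourier sums of $f$. Their variation is controlled by two model operators $C_{r,\bP}$ and $\tilde C_{r,\bP}$, indexed by a collection $\bP$ of bitiles. These are defined in Section~\ref{s.operator}, and tile-type is defined in Section~\ref{s.tiletype}.

\begin{theorem}[{\cite[Theorem 1.1]{HLP}}]\label{t.main}
Let $X$ be a Banach space and $2\le q<\infty$.

\noindent\textup{(a)} Assume that for every $r\in(q,\infty)$ the operators $C_{r,\bP}$, or the operators $\tilde C_{r,\bP}$, are bounded from $L^r(\RR;X)$ to $L^r(\RR)$ uniformly in $\bP$. Then $X$ has tile-type $\tau$ and cotype $\tau$ for every $\tau>q$.

\noindent\textup{(b)} Assume that $X$ has tile-type $\tau$ for every $\tau>q$. If $1<p<\infty$ and $\max(q,p'(q-1))<r<\infty$, then for all collections of bitiles $\bP_1,\bP_2$,
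\[
\|C_{r,\bP_1}f\|_{L^p(\RR)}+\|\tilde C_{r,\bP_2}f\|_{L^p(\RR)}\lesssim\|f\|_{L^p(\RR;X)}.
\]
The constant depends only on $p,q,r$ and $X$.
\end{theorem}

\begin{corollary}[\cite{HLP}]\label{c.sums}
For $X,p,r$ as in Theorem~\textup{\ref{t.main}(b)},
\[
\big\|\,\|S_Nf\|_{\vr}\big\|_{L^p([0,1))}\lesssim\|f\|_{L^p([0,1);X)}.
\]
\end{corollary}

The variational estimates in \cite{HLP} and \cite{CJOW} follow the scheme of Lacey and Thiele \cite{LT}. The operator is linearized and paired with a dual function, and the bitiles are sorted by both size and density. To reach large $p$, the proof in \cite{HLP} also needs BMO estimates for the counting functions of both kinds of trees.

We use size alone. Suppose that each bitile of a finite collection $\bP$ lies below one of the bitiles $T_1,\dots,T_n$, and let $\bP(T_i)$ consist of \emph{all} the bitiles of $\bP$ below $T_i$. Then, at every point,
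\begin{equation}\label{e.idea}
(C_{r,\bP}f)^r\le\sum_i(C_{r,\bP(T_i)}f)^r .
\end{equation}
If $\bP$ has size $\sigma$, L\'epingle's inequality bounds the integral of the $i$-th term by $\sigma^r|I_{T_i}|$. For the tops selected at size $\sigma$, tile-type $q$ gives $\sum_i|I_{T_i}|\lesssim\sigma^{-q}\|f\|_q^q$. Since $r>q$, what remains is to sum a geometric series.

Arguments without density have a history. Demeter, Lacey, Tao and Thiele \cite[\S5]{DLTT} observed that, at a given time and frequency, the contribution of a forest comes from a single tree; see also \cite[\S4]{Dem}. Inequality \eqref{e.idea} is a variational form of their observation. Recent pointwise arguments for the maximal operator appear in \cite{DiP,FK}. The closest earlier work is that of Oberlin \cite{Ob}, who proved the scalar variational Walsh theorem by pointwise estimates on forests. He works with convex collections and phase-plane projections, and decomposes each forest a second time, into ``properly sorted'' trees, in order to partition the frequency axis. Our point is to apply the observation of \cite{DLTT} to the increments in $C_{r,\bP}$, and not to the partial sums. Each increment is a single chain of bitiles, so neither sorting nor convexity is needed, and the resulting inequality can simply be integrated.

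The remaining steps are versions of known arguments, which we credit and prove where they occur. We quote only the maximal theorem, the Fefferman--Stein inequality, and the martingale results of Pisier and Pisier--Xu that are also quoted in \cite{HLP}.

Sections~\ref{s.notation}--\ref{s.tiletype} contain the definitions and the martingale facts. In Section~\ref{s.operator} we prove part (a) and reduce part (b) to Proposition~\ref{p.main}. Section~\ref{s.tree} treats one tree and Section~\ref{s.size} passes to general collections. The proof is completed in Section~\ref{s.proof}.

\section{Notation}\label{s.notation}

Implicit constants depend only on $X$ and the exponents. Dyadic intervals are the intervals $[n2^k,(n+1)2^k)$ contained in $\RR=[0,\infty)$. For $\omega=[a,b)$ we write $\mathring\omega=(a,b)$ and $(\omega]=(a,b]$, and $c(\omega)$ is the center of $\omega$. The norm of $L^p(\RR)$ or $L^p(\RR;X)$ is $\|\cdot\|_p$. The average of $f$ over $J$ is $\langle f\rangle_J$, and $\E_k$ averages over the dyadic intervals of length $2^{-k}$. With suprema over dyadic intervals, and for real-valued $u$, set
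\[
Mf(x):=\sup_{J\ni x}\langle|f|\rangle_J,\qquad M^\#u(x):=\sup_{J\ni x}\inf_{c\in\mathbb R}\langle|u-c|\rangle_J .
\]
The operator $M$ is of weak type $(1,1)$ and is bounded on $L^p$ for $p>1$. The dyadic Fefferman--Stein inequality \cite{FS} states that
\begin{equation}\label{e.FS}
\|u\|_p\lesssim\|M^\#u\|_p,\qquad u\in L^p(\RR),\quad 1<p<\infty .
\end{equation}

\section{Wave packets, bitiles and trees}\label{s.packets}

\emph{Tiles} and \emph{bitiles} are products $P=I_P\times\omega_P$ of dyadic intervals, of area $1$ and $2$ respectively. Halving the frequency interval $\omega_P$ of a bitile produces a lower tile $P_d$ and an upper tile $P_u$. Bitiles are ordered by
\[
P\le P'\iff I_P\subseteq I_{P'}\ \text{ and }\ \omega_{P'}\subseteq\omega_P .
\]
Two bitiles which intersect are comparable. A \emph{tree} with \emph{top} $T$ is a finite set of bitiles $P\le T$, where the bitile $T$ need not belong to the set. It is an \emph{up-tree} if moreover $c(\omega_T)\in\omega_{P_u}$ for all its members, or equivalently $\omega_{T_u}\subseteq\omega_{P_u}$. In particular, $\{P\}$ is an up-tree with top $P$.

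Let $\rho_i(x):=(-1)^{\lfloor2^{i+1}x\rfloor}$, $i\in\mathbb Z$, be the Rademacher functions. For a dyadic rational $\xi\ge0$ with finite binary expansion $\sum_i\xi_i2^i$, put $w_\xi:=\prod_i\rho_i^{\xi_i}$. For integer $\xi$ these are the Walsh functions. The \emph{wave packet} of the tile $Q=I\times2^k[n,n+1)$, where $|I|=2^{-k}$, and the Haar function of $I$ are
\[
w_Q:=|I|^{-1/2}\ind_I\,w_n(2^k\cdot)=|I|^{-1/2}\ind_I\,w_{2^kn},\qquad h_I:=|I|^{-1/2}\ind_I\,\rho_k .
\]
A dyadic rational $\xi\in\omega_Q$ has the same digits as $2^kn$ in the positions $i\ge k$, and $\rho_i$ is constant on $I$ for $i<k$. Hence
\begin{equation}\label{e.packet}
w_Q=\pm|I|^{-1/2}\ind_I\,w_\xi,\qquad \xi\in\omega_Q .
\end{equation}
For a bitile $P$ and a collection of bitiles $\bP$ we write
\[
W_Pf:=\langle f,w_{P_d}\rangle w_{P_d},\qquad W_\bP f:=\sum_{P\in\bP}W_Pf,\qquad \Delta_If:=\langle f,h_I\rangle h_I .
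\]
If $|I_P|=2^{-k}$ then $w_{P_d}=\rho_kw_{P_u}$. Applying \eqref{e.packet} to $P_u$ gives the familiar identity
\begin{equation}\label{e.haar}
W_Pf=w_\xi\,\Delta_{I_P}(w_\xi f)\qquad\text{for every dyadic rational }\xi\in\omega_{P_u}.
\end{equation}

\section{Tile-type and cotype}\label{s.tiletype}

\subsection{Good collections and tile-type}
A sequence of up-trees $\bT_1,\dots,\bT_n$ with tops $T_1,\dots,T_n$ is \emph{good} if
\begin{equation}\label{e.good}
c(\omega_{T_1})\le\dots\le c(\omega_{T_n}),\qquad\text{and}\qquad P\not\le T_k\ \text{ whenever }P\in\bT_j,\ k<j .
\end{equation}
The second condition says that each bitile of $\bigcup_j\bT_j$ belongs to the tree of the first top above it, and to no other. These are therefore exactly the $u$-good collections of \cite[\S4.1]{HLP}. The space $X$ has \emph{tile-type} $q$ if, uniformly over all good sequences,
\begin{equation}\label{e.tiletype}
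\sum_j\|W_{\bT_j}f\|_q^q\lesssim\|f\|_q^q,\qquad f\in L^q(\RR;X).
\end{equation}
Note that a single up-tree forms a good sequence.

\subsection{From tile-type to cotype}
The following implication is from \cite[\S4.2]{HLP}. Using one-element trees shortens its proof.

\begin{lemma}\label{l.cotype}
If $X$ has tile-type $q$, then
\begin{equation}\label{e.cotype}
\sum_{k\ge0}\|\E_{k+1}f-\E_kf\|_q^q\lesssim\|f\|_q^q,\qquad f\in L^q([0,1);X).
\end{equation}
In particular $X$ has cotype $q$, that is, $\sum_{k\ge0}|x_k|^q\lesssim\int_0^1|\sum_{k\ge0}\rho_kx_k|^q$ for finite sequences in $X$.
\end{lemma}

\begin{proof}
Fix $m\ge0$ and list the dyadic intervals $I\subseteq[0,1)$ with $|I|\ge2^{-m}$ in order of nondecreasing length. Regard each bitile $I\times[2^{m+1}-2/|I|,\,2^{m+1})$ as an up-tree with itself as top. The centers $2^{m+1}-1/|I|$ are nondecreasing, and no $I$ is contained in an earlier one, so this sequence is good. All the upper frequency halves contain $\xi=2^{m+1}-1$. By \eqref{e.haar}, the estimate \eqref{e.tiletype} for $w_\xi f$ reads $\sum_I\|\Delta_If\|_q^q\lesssim\|f\|_q^q$. Letting $m\to\infty$ gives \eqref{e.cotype}. For the last assertion take $f=\ind_{[0,1)}\sum_k\rho_kx_k$.
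\end{proof}

\subsection{L\'epingle's inequality in Banach spaces}
By Pisier \cite{Pis}, the dyadic estimate \eqref{e.cotype} implies the same estimate for all $X$-valued martingales, a property called martingale cotype $q$. Pisier and Xu \cite[Theorem 4.3]{PX} extended L\'epingle's inequality \cite{Lep} to such spaces. We use the following special case.

\begin{theorem}[Pisier, Pisier--Xu]\label{t.lep}
Let $2\le q<r<\infty$ and suppose that $X$ satisfies \eqref{e.cotype}. Then $\big\|\,\|\E_kg\|_{\vr}\big\|_r\lesssim\|g\|_r$ for every finite Haar sum $g$ with coefficients in $X$.
\end{theorem}

\section{The variational Carleson operator}\label{s.operator}

For a collection of bitiles $\bP$ and real numbers $0\le a<b$, put
\begin{equation}\label{e.incr}
\begin{split}
\bP[a,b]&:=\{P\in\bP:\ b\in\omega_{P_u},\ a\notin\mathring\omega_P\}\\
&\phantom{:}=\{P\in\bP:\ \omega_{P_d}\text{ is a maximal dyadic subinterval of }[a,b)\}.
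\end{split}
\end{equation}
Both descriptions say that $a\le\inf\omega_P$ and $c(\omega_P)\le b<\sup\omega_P$. The operator of \cite{HLP} is
\[
C_{r,\bP}f(x):=\sup_{K,\ 0\le N_0<\dots<N_K}\Big(\sum_{j=1}^K\big|W_{\bP[N_{j-1},N_j]}f(x)\big|^r\Big)^{1/r}.
\]
We call the inner sums \emph{increments}. In $\tilde C_{r,\bP}f$, the $j$-th increment is instead the sum of $\langle f,w_{P_u}\rangle w_{P_u}$ over those $P\in\bP$ with $N_{j-1}\in(\omega_{P_d}]$ and $N_j\notin\mathring\omega_P$. Equivalently, $\omega_{P_u}$ is a maximal dyadic subinterval of $[N_{j-1},N_j)$.\footnote{This is the definition given in the text of \cite[\S5]{HLP} and used there. In the accompanying display of the arXiv version, $N_{j-1}$ and $N_j$ are interchanged. That is a misprint: with $f=w_{2^m-1}\ind_{[0,1)}$, $\bP=\{P:I_P\subseteq[0,1)\}$ and $N_j=2^m-2^{m-j}$, $0\le j\le m$, the displayed expression is at least $m^{1/r}$ on $[0,1)$.}

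By the second line of \eqref{e.incr}, the sets $\bP[N_{j-1},N_j]$ are pairwise disjoint. By the triangle inequality, $C_{r,\bP}f$ is subadditive in $f$ and over disjoint unions of collections.

\begin{lemma}\label{l.reduce}
Let $1<p,r<\infty$. If one of the operators $C_{r,\bP}$, $\tilde C_{r,\bP}$ is bounded on $L^p$ uniformly over finite $\bP$, then both are bounded uniformly over all $\bP$.
\end{lemma}

\begin{proof}
We use the reflection of \cite[\S4.1]{HLP}. Let $\bP$ be finite, and choose $m\ge1$ with $\omega_P\subseteq[0,2^m)$ and $|I_P|\le2^m$ for all $P\in\bP$. Intersecting $[N_{j-1},N_j)$ with $[0,2^m)$ changes no increment, so only $N_j\le2^m$ need be considered. The map $[a,b)\mapsto[2^m-b,2^m-a)$ on frequency intervals preserves inclusions. It sends each $P\in\bP$ to a bitile $P^*$ and exchanges upper and lower halves. For a tile with $|I|=2^{-k}$, it flips the digits $k,\dots,m-1$ of the left endpoint of the frequency interval. Thus $w_{(P^*)_d}=\pm\phi\,w_{P_u}$, where $\phi:=\prod_{i=-m}^{m-1}\rho_i$, and
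\[
\tilde C_{r,\bP}f=C_{r,\bP^*}(\phi f).
\]
Since $|\phi|=1$ and $P^{**}=P$, the bounds for finite collections are equivalent.

Now let $\bP$ be arbitrary. At a given point, an increment has at most one nonzero term of each scale. These terms have $|I_P|\ge(N_j-N_{j-1})^{-1}$ and norm at most $|I_P|^{-1/p}\|f\|_p$, so the increment converges absolutely and uniformly. If finite collections $\bP_n$ increase to $\bP$, it follows that $C_{r,\bP}f\le\liminf_nC_{r,\bP_n}f$, and likewise for $\tilde C$. Fatou's lemma concludes the proof.
\end{proof}

Part (a) of the theorem comes from choosing the $N_j$ to be the centers of the tops, as in \cite{HLP}.

\begin{proposition}\label{p.converse}
Let $\bT_1,\dots,\bT_n$ be a good sequence and $\bP=\bigcup_j\bT_j$. Then $\sum_j|W_{\bT_j}f|^r\le(C_{r,\bP}f)^r$ pointwise.
\end{proposition}

\begin{proof}
Fix $x$. Discard the trees which have no bitile $P$ with $x\in I_P$, and renumber the others. Then \eqref{e.good} still holds, and $x\in I_{T_j}$ for all $j$. Put $N_0:=0$ and $N_j:=c(\omega_{T_j})$.

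Let $P\in\bT_j$ and $x\in I_P$. Then $N_j\in\omega_{P_u}\subseteq\mathring\omega_P$. We claim that $N_{j-1}\notin\mathring\omega_P$. This is clear if $j=1$. If $j>1$, a dyadic interval having $c(\omega_{T_{j-1}})$ in its interior must contain $\omega_{T_{j-1}}$. As $x\in I_P\cap I_{T_{j-1}}$, failure of the claim would give $P\le T_{j-1}$, contrary to \eqref{e.good}.

Hence $N_{j-1}<N_j$ and $P\in\bP[N_{j-1},N_j]$. Since these sets are disjoint, we obtain $W_{\bT_j}f(x)=W_{\bP[N_{j-1},N_j]}f(x)$ for every $j$.
\end{proof}

Part (b) comes from the next statement, which is proved in Sections~\ref{s.tree}--\ref{s.proof}.

\begin{proposition}\label{p.main}
Let $2\le q<r<\infty$, let $X$ have tile-type $q$, and set $p_0:=r/(r-q+1)$. The following estimates hold uniformly over finite collections $\bP$.

\noindent\textup{(i)} If $|f|\le\ind_F$, $|F|<\infty$ and $t>0$, then $|\{C_{r,\bP}f>t\}|\lesssim t^{-p_0}|F|$.

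\noindent\textup{(ii)} If $p_0<p<\infty$, then $\|C_{r,\bP}f\|_p\lesssim\|f\|_p$.
\end{proposition}

Here $p_0>1$ and $p_0'=r/(q-1)$, so $p>p_0$ means exactly that $r>p'(q-1)$. Part (i) is an estimate on the boundary of this range.

\begin{proof}[Proof of Theorem~\ref{t.main}]
(a) By Lemma~\ref{l.reduce} we may assume the hypothesis for $C_{r,\bP}$. Integrating Proposition~\ref{p.converse} with $r=\tau$ gives tile-type $\tau$, and Lemma~\ref{l.cotype} gives cotype $\tau$.

(b) Choose $\tau>q$ such that $r>\max(\tau,p'(\tau-1))$. Apply Proposition~\ref{p.main}(ii) with $\tau$ in place of $q$, and then Lemma~\ref{l.reduce}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.sums}]
For integers $0\le a<b$, partition $[a,b)$ into its maximal dyadic subintervals $\omega$, each of some length $2^k\ge1$. By \eqref{e.packet}, the $2^k$ functions $w_n\ind_{[0,1)}$ with $n\in\omega\cap\mathbb Z$ lie in the span of the $2^k$ packets $w_{I\times\omega}$ with $I\subseteq[0,1)$, $|I|=2^{-k}$. Both systems are orthonormal, so they define the same projection kernel. Each $\omega$ is the lower or the upper half of its parent. Therefore $S_bf-S_af$ is the sum of the increments over $[a,b)$ of $C_{r,\bP}f$ and $\tilde C_{r,\bP}f$, where $\bP=\{P:I_P\subseteq[0,1)\}$. Thus $\|S_Nf\|_{\vr}\le C_{r,\bP}f+\tilde C_{r,\bP}f$.
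\end{proof}

\section{The tree lemma}\label{s.tree}

From now on $X,q,r$ are as in Proposition~\ref{p.main}, all collections of bitiles are finite, and $C_\bP:=C_{r,\bP}$. For a given $f\in L^q(\RR;X)$ define
\[
\size(\bP):=\sup\big\{|I_T|^{-1/q}\|W_\bU f\|_q:\ \bU\subseteq\bP\text{ is an up-tree with top }T\big\}.
\]
The function $|W_Pf|$ is constant on $I_P$, so the choice $\bU=\{P\}$ shows that
\begin{equation}\label{e.single}
|W_Pf|\le\size(\bP)\ind_{I_P},\qquad P\in\bP .
\end{equation}
The next lemma is what remains of the tree lemma of \cite{DL,HLP} when the dual function and the density are removed.

\begin{lemma}[Tree lemma]\label{l.tree}
If $\bT$ is a tree with top $T$, then $\|C_\bT f\|_r^r\lesssim\size(\bT)^r|I_T|$.
\end{lemma}

\begin{proof}
Put $\sigma:=\size(\bT)$ and $\xi:=c(\omega_T)$. Split $\bT$ into $\bD:=\{P\in\bT:\xi\in\omega_{P_d}\}$ and the up-tree $\bU:=\{P\in\bT:\xi\in\omega_{P_u}\}$. Fix $x$ and $N_0<\dots<N_K$.

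Suppose that $P\in\bD[N_{j-1},N_j]$ and $x\in I_P$. Then $\omega_{P_d}$ is a maximal dyadic subinterval of $[N_{j-1},N_j)$ and contains $\xi$. This determines first $j$, then $\omega_{P_d}$, and then $I_P$. So at most one pair $(j,P)$ contributes, and \eqref{e.single} gives $C_\bD f\le\sigma\ind_{I_T}$.

To treat $\bU$, use \eqref{e.haar} to write
\[
g:=w_\xi W_\bU f=\sum_{P\in\bU}\Delta_{I_P}(w_\xi f).
\]
The bitiles $P\in\bU$ with $x\in I_P$ all contain $(x,\xi)$, so they have distinct scales. List them by decreasing $|I_P|$. The partial sums of $w_\xi(x)W_Pf(x)$ along this list are the successive values of the martingale $\E_kg(x)$. Both $\omega_P$ and $\omega_{P_u}$ increase along the list. Hence the condition $N_j\in\omega_{P_u}$ selects a final segment, and the condition $N_{j-1}\notin\mathring\omega_P$ selects an initial segment. The sets $\bU[N_{j-1},N_j]$ therefore meet the list in disjoint blocks of consecutive terms, and $C_\bU f(x)\le\|\E_kg(x)\|_{\vr}$. By Lemma~\ref{l.cotype} and Theorem~\ref{t.lep}, $\|C_\bU f\|_r\lesssim\|g\|_r$.

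It remains to estimate $\|g\|_r$. For a dyadic interval $J\subseteq I_T$, let $\bU_J:=\{P\in\bU:I_P\subseteq J\}$, and let $T'$ be the bitile with $I_{T'}=J$ and $\xi\in\omega_{T'}$. Each $P\in\bU_J$ either equals $T'$ or has $\omega_{T'}\subseteq\omega_{P_u}$, so $\bU_J$ is an up-tree with top $T'$. On $J$, the function $g$ differs from $w_\xi W_{\bU_J}f$ by a constant vector. Hence
\[
\inf_c\big\langle\big||g|-c\big|\big\rangle_J\le\langle|W_{\bU_J}f|\rangle_J\le\sigma .
\]
Also, $g$ is supported in $I_T$ and $\|g\|_1\le\sigma|I_T|$, which takes care of all other dyadic $J$. Thus $M^\#|g|\le\sigma M\ind_{I_T}$, and \eqref{e.FS} gives $\|g\|_r\lesssim\sigma|I_T|^{1/r}$.
\end{proof}

\section{The forest and size lemmas}\label{s.size}

The following lemma takes the place of all density arguments.

\begin{lemma}[Forest lemma]\label{l.forest}
Let $T_1,\dots,T_n$ be bitiles and $\bP(T_i):=\{P\in\bP:P\le T_i\}$. If $\bP=\bigcup_i\bP(T_i)$, then \eqref{e.idea} holds. Consequently
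\[
\|C_\bP f\|_r^r\lesssim\size(\bP)^r\sum_i|I_{T_i}| .
\]
\end{lemma}

\begin{proof}
Fix $x$ and $a<b$. The bitiles $P\in\bP[a,b]$ with $x\in I_P$ all contain the point $(x,b)$, so they form a chain. If the chain is nonempty, its largest element lies below some $T_i$, and then the whole chain lies in $\bP(T_i)$. For this $i$ we have $W_{\bP[a,b]}f(x)=W_{\bP(T_i)[a,b]}f(x)$. In all cases, therefore,
\[
\big|W_{\bP[a,b]}f(x)\big|^r\le\sum_i\big|W_{\bP(T_i)[a,b]}f(x)\big|^r .
\]
Summing over $(a,b)=(N_{j-1},N_j)$ and taking the supremum gives \eqref{e.idea}. Now integrate, and apply Lemma~\ref{l.tree} to each $\bP(T_i)$, whose size is at most $\size(\bP)$.
\end{proof}

The tops are supplied by the usual selection algorithm \cite{LT,HL,HLP}.

\begin{lemma}[Size lemma]\label{l.size}
For every $\bP$ and $\sigma>0$ there are bitiles $T_1,\dots,T_n$, $n\ge0$, such that
\[
\sum_j|I_{T_j}|\lesssim\sigma^{-q}\|f\|_q^q,\qquad\size\{P\in\bP:\ P\not\le T_j\text{ for all }j\}\le\sigma .
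\]
\end{lemma}

\begin{proof}
Call a bitile $T$ \emph{heavy} if the current collection contains an up-tree $\bU$ with top $T$ such that $\|W_\bU f\|_q^q>\sigma^q|I_T|$. There are finitely many heavy bitiles, because each lies above a member of $\bP$ and has $|I_T|<\sigma^{-q}\max_{\bU\subseteq\bP}\|W_\bU f\|_q^q$.

At step $j$, choose a heavy $T_j$ with $c(\omega_{T_j})$ minimal, together with a corresponding up-tree $\bU_j$. Then delete all $P\le T_j$ from the current collection. Each step deletes at least one bitile, so the process stops, and what is left has size at most $\sigma$. Deleting bitiles creates no new heavy ones, so the centers $c(\omega_{T_j})$ are nondecreasing. The second condition in \eqref{e.good} holds by construction. Thus \eqref{e.tiletype} gives
\[
\sigma^q\sum_j|I_{T_j}|\le\sum_j\|W_{\bU_j}f\|_q^q\lesssim\|f\|_q^q.\qedhere
\]
\end{proof}

Combining the two lemmas, we can estimate the operator of any collection.

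\begin{lemma}\label{l.sum}
If $\sigma>0$ and $\size(\bP)\le\sigma$, then $\|C_\bP f\|_r^r\lesssim\sigma^{r-q}\|f\|_q^q$.
\end{lemma}

\begin{proof}
Let $\bP_0:=\bP$, and let $\bP_{n+1}$ be what is left of $\bP_n$ after applying Lemma~\ref{l.size} with parameter $2^{-n-1}\sigma$. Then $\size(\bP_n)\le2^{-n}\sigma$, and each bitile of $\bP_n\setminus\bP_{n+1}$ lies below one of the tops selected at this stage. By Lemma~\ref{l.forest},
\[
\|C_{\bP_n\setminus\bP_{n+1}}f\|_r\lesssim(2^{-n}\sigma)^{1-q/r}\|f\|_q^{q/r}.
\]
By \eqref{e.single}, a bitile belonging to every $\bP_n$ has $W_Pf=0$. Since $r>q$, we may sum over $n\ge0$.
\end{proof}

Finally we need the standard bound for the size in terms of the maximal function; compare \cite[\S7]{HL}.

\begin{lemma}\label{l.CZ}
Let $\lambda>0$ and $G:=\{Mf>\lambda\}$. If $I_P\not\subseteq G$ for all $P\in\bP$, then $\size(\bP)\lesssim\lambda$.
\end{lemma}

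\begin{proof}
The set $G$ is the union of the maximal dyadic intervals $J$ with $\langle|f|\rangle_J>\lambda$. These satisfy $\langle|f|\rangle_J\le2\lambda$, and $|f|\le\lambda$ a.e.\ outside $G$. Let $\bU\subseteq\bP$ be an up-tree with top $T$, and put $\xi:=c(\omega_T)$. Define $g:=\langle w_\xi f\rangle_J$ on each $J$, and $g:=w_\xi f$ outside $G$. Then $\|g\|_\infty\le2\lambda$.

If $P\in\bU$, no $J$ contains $I_P$. So $h_{I_P}$ is constant on every $J$, and $\Delta_{I_P}(w_\xi f)=\Delta_{I_P}g$. By \eqref{e.haar}, $W_\bU f=W_\bU(w_\xi g\ind_{I_T})$. Now \eqref{e.tiletype} for the single tree $\bU$ gives $\|W_\bU f\|_q\lesssim\lambda|I_T|^{1/q}$.
\end{proof}

\section{Proof of Proposition~\ref{p.main}}\label{s.proof}

\subsubsection*{Part \textup{(i)}}
Let $f\in L^q(\RR;X)$ and $\lambda>0$. The bitiles with $I_P\subseteq\{Mf>\lambda\}$ contribute nothing to $C_\bP f$ outside that set. Applying Lemmas~\ref{l.CZ} and~\ref{l.sum} to the other bitiles, we get
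\begin{equation}\label{e.key}
\int_{\{Mf\le\lambda\}}(C_\bP f)^r\lesssim\lambda^{r-q}\|f\|_q^q .
\end{equation}
If $|f|\le\ind_F$, the weak type of $M$ and Chebyshev's inequality now give
\[
|\{C_\bP f>t\}|\lesssim\lambda^{-1}|F|+t^{-r}\lambda^{r-q}|F| .
\]
For $\lambda=t^{p_0}$ both terms equal $t^{-p_0}|F|$.

\subsubsection*{Part \textup{(ii)}}
We use the sharp function, as was done for the classical Carleson operator in \cite{RRT}. Fix $s\in(p_0,p)$, a function $f\in L^p(\RR;X)$ and a dyadic interval $J$.

First, $C_\bP(f\ind_{J^c})$ is constant on $J$. Indeed, for $a<b$ the finitely many intervals $\omega_{P_u}$, $P\in\bP[a,b]$, all contain $b$, so they share a dyadic rational $\xi$. By \eqref{e.haar},
\[
\big|W_{\bP[a,b]}(f\ind_{J^c})\big|=\Big|\sum_{P\in\bP[a,b]}\Delta_{I_P}(w_\xi f\ind_{J^c})\Big| .
\]
The terms with $I_P\subseteq J$ vanish, and all the others are constant on $J$. If $c_J$ denotes the value of $C_\bP(f\ind_{J^c})$ on $J$, subadditivity gives
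\begin{equation}\label{e.local}
|C_\bP f-c_J|\le C_\bP(f\ind_J)\qquad\text{on }J .
\end{equation}

Next we estimate the average of the right side. Since $p_0>1$, part (i) shows that for $|g|\le\ind_F$,
\[
\langle C_\bP g\rangle_J\lesssim\int_0^\infty\min\Big(1,\ t^{-p_0}\frac{|F|}{|J|}\Big)\,dt\lesssim\Big(\frac{|F|}{|J|}\Big)^{1/p_0}.
\]
Let $\alpha:=\langle|f|^s\rangle_J^{1/s}$, which we may assume positive. Split $J$ into the sets $F_0:=J\cap\{|f|\le\alpha\}$ and $F_k:=J\cap\{2^{k-1}\alpha<|f|\le2^k\alpha\}$, $k\ge1$. Then $|F_k|\lesssim2^{-ks}|J|$. As $f\ind_J=\sum_kf\ind_{F_k}$ in $L^1$ and $\bP$ is finite,
\begin{equation}\label{e.average}
\langle C_\bP(f\ind_J)\rangle_J\le\sum_{k\ge0}\langle C_\bP(f\ind_{F_k})\rangle_J\lesssim\sum_{k\ge0}2^k\alpha\,2^{-ks/p_0}\lesssim\alpha .
\end{equation}

Together, \eqref{e.local} and \eqref{e.average} say that $M^\#(C_\bP f)\lesssim(M|f|^s)^{1/s}$. The function $C_\bP f\le\sum_{P\in\bP}|W_Pf|$ is bounded and has bounded support, so \eqref{e.FS} applies. Since $p>s$,
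\[
\|C_\bP f\|_p\lesssim\|M^\#(C_\bP f)\|_p\lesssim\big\|M|f|^s\big\|_{p/s}^{1/s}\lesssim\|f\|_p .
\]
This proves Proposition~\ref{p.main}, and with it Theorem~\ref{t.main} and Corollary~\ref{c.sums}.\qed

\begin{remark}
The selection in Lemma~\ref{l.size} deletes the bitiles in disjoint trees, and a single increment may pass through many of them. For this reason we keep only the tops, and rebuild the trees as the overlapping sets $\bP(T_i)$. Disjointness serves only to count the tops. The overlap costs nothing afterwards, because the bound in Lemma~\ref{l.tree} depends on a tree only through its size and the length of its top interval.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AU} A. Amenta and G. Uraltsev, \emph{Variational Carleson operators in UMD spaces}, arXiv:2003.02742.

\bibitem{Bil} P. Billard, \emph{Sur la convergence presque partout des s\'eries de Fourier--Walsh des fonctions de l'espace $L^2(0,1)$}, Studia Math. \textbf{28} (1967), 363--388.

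\bibitem{Car} L. Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. \textbf{116} (1966), 135--157.

\bibitem{CJOW} J. Chang, Y. Jiao, A. Os\k{e}kowski and L. Wu, \emph{A variation norm Carleson theorem for Walsh--Fourier series in UMD spaces}, arXiv:2611.40923.

\bibitem{Dem} C. Demeter, \emph{A guide to Carleson's theorem}, arXiv:1210.0886.

\bibitem{DLTT} C. Demeter, M. Lacey, T. Tao and C. Thiele, \emph{The Walsh model for $M_2^*$ Carleson}, Rev. Mat. Iberoam. \textbf{24} (2008), 721--744.

\bibitem{DiP} F. Di Plinio, \emph{Carleson's theorem in every UMD space}, arXiv:2612.09966.

\bibitem{DL} Y. Do and M. Lacey, \emph{Weighted bounds for variational Walsh--Fourier series}, J. Fourier Anal. Appl. \textbf{18} (2012), 1318--1339.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

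\bibitem{FK} A. Fragkos and B. Krause, \emph{A real-variable proof of the weak-type Carleson theorem}, arXiv:2612.43917.

\bibitem{Hunt} R. A. Hunt, \emph{On the convergence of Fourier series}, in: Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968, 235--255.

\bibitem{HL1} T. Hyt\"onen and M. Lacey, \emph{Pointwise convergence of vector-valued Fourier series}, Math. Ann. \textbf{357} (2013), 1329--1361.

\bibitem{HL} T. Hyt\"onen and M. Lacey, \emph{Pointwise convergence of Walsh--Fourier series of vector-valued functions}, Math. Res. Lett. \textbf{25} (2018), 561--580.

\bibitem{HLP} T. Hyt\"onen, M. Lacey and I. Parissis, \emph{A variation norm Carleson theorem for vector-valued Walsh--Fourier series}, Rev. Mat. Iberoam. \textbf{30} (2014), 979--1014; arXiv:1209.3383.

\bibitem{LT} M. Lacey and C. Thiele, \emph{A proof of boundedness of the Carleson operator}, Math. Res. Lett. \textbf{7} (2000), 361--370.

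\bibitem{Lep} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete \textbf{36} (1976), 295--316.

\bibitem{Ob} R. Oberlin, \emph{Bounds on the Walsh model for $M^{q,*}$ Carleson and related operators}, arXiv:1110.1067.

\bibitem{OSTTW} R. Oberlin, A. Seeger, T. Tao, C. Thiele and J. Wright, \emph{A variation norm Carleson theorem}, J. Eur. Math. Soc. \textbf{14} (2012), 421--464.

\bibitem{Pis} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. \textbf{20} (1975), 326--350.

\bibitem{PX} G. Pisier and Q. Xu, \emph{The strong $p$-variation of martingales and orthogonal series}, Probab. Theory Related Fields \textbf{77} (1988), 497--514.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Martingale and integral transforms of Banach space valued functions}, in: Probability and Banach Spaces, Lecture Notes in Math. 1221, Springer, 1986, 195--222.

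\bibitem{RRT} J. L. Rubio de Francia, F. J. Ruiz and J. L. Torrea, \emph{Calder\'on--Zygmund theory for operator-valued kernels}, Adv. Math. \textbf{62} (1986), 7--48.

\end{thebibliography}

\end{document}
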